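\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\sF{\mathscr F}
\def\sG{\mathscr G}
\def\sI{\mathscr I}
\def\sP{\mathscr P}
\def\sQ{\mathscr Q}
\def\sS{\mathscr S}
\def\sV{\mathscr V}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Optimal quasi-primitive sets:\\ a proof of the Erd\H os--Zhang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers greater than $1$ is \emph{quasi-primitive} if none of its elements is the greatest common divisor of two others. In 1993, Erd\H os and Zhang conjectured that every quasi-primitive set $\sS$ satisfies
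$$
\sum_{n\in\sS}\frac1{n\log n}\le\sum_q\frac1{q\log q}=2.0066\ldots,
$$
where $q$ runs over the prime powers. We prove this conjecture. More generally, let $\sP$ be any set of primes and let $\N(\sP)$ be the semigroup that it generates. We show that the powers of the primes in $\sP$ uniquely maximize the sum among quasi-primitive subsets of $\N(\sP)$.

We also show that the sum is at most $1+O(1/\log x)$ for a quasi-primitive subset of $[x,\infty)$. This extends the recent solution of a problem of Erd\H os, S\'ark\"ozy and Szemer\'edi on primitive sets.
\end{abstract}

\section{Introduction}

A set of integers greater than $1$ is \emph{primitive} when it contains no proper multiple of any of its elements. We measure sets of integers by their Erd\H os sums
$$
f(\sS)=\sum_{n\in\sS}\nu(n),\qquad \nu(n)=\frac1{n\log n}.
$$
Erd\H os~\cite{E} showed in 1935 that $f$ is bounded on primitive sets, and he later conjectured that the primes give the maximum. Lichtman~\cite{L} proved this.

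For a set of primes $\sP$, write $\N(\sP)$ for the set of natural numbers with no prime factor outside $\sP$. Banks and Martin~\cite{BM} conjectured that $\sP$ always maximizes $f$ among primitive subsets of $\N(\sP)$, and they proved it when $\sum_{p\in\sP}1/p$ is small. Their conjecture follows from \cite{L} when $2\notin\sP$. It follows in general from the work of Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao~\cite{A}, who introduced the method of von Mangoldt chains.

Erd\H os also proposed an extremal set for a much larger class. A set of integers greater than $1$ is \emph{quasi-primitive} if it contains no three distinct elements $a,b,c$ with $\gcd(b,c)=a$. Every primitive set is quasi-primitive, and so is the set $\sQ=\{2,3,4,5,7,8,9,\dots\}$ of prime powers.

\begin{conjecture}[Erd\H os and Zhang \cite{EZ}]\label{conj}
Every quasi-primitive set $\sS$ satisfies
$$f(\sS)\le f(\sQ)=2.0066\ldots.$$
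\end{conjecture}

\noindent Erd\H os and Zhang stated the bound $f(\sS)\le2.77$. Clark~\cite{C} later corrected their argument and obtained $f(\sS)<4.2022$; see also \cite[\S2.27]{F}. We know of no subsequent improvement.

Our main result settles the conjecture, and it does so for every set of primes, in the manner proposed by Banks and Martin for primitive sets. Put $\sQ(\sP)=\sQ\cap\N(\sP)$.

\begin{theorem}\label{thm:main}
Let $\sP$ be any set of primes, and let $\sS$ be a quasi-primitive subset of $\N(\sP)$. Then $f(\sS)\le f(\sQ(\sP))$, with equality only if $\sS=\sQ(\sP)$. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

We obtain this from a stability statement: what is gained by admitting other integers is at most a fixed fraction of what is lost in prime powers.

\begin{theorem}\label{thm:stable}
If $\sS$ is a quasi-primitive subset of $\N(\sP)$, then
$$
f(\sS\setminus\sQ)\le0.999\,f(\sQ(\sP)\setminus\sS).
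$$
\end{theorem}

\begin{remark}
The constant in Theorem~\ref{thm:stable} cannot be smaller than $\log2$, even if $\sS$ is required to agree with $\sQ$ up to an arbitrarily large height. So the prime powers have serious competitors at every scale.

There is also a basic difference from the primitive case. There one may treat each least prime factor separately, because a primitive set whose elements all have least prime factor $p$ has Erd\H os sum at most $\nu(p)$; see \cite{L,A}. The corresponding statement here is false: a quasi-primitive set of even numbers can have Erd\H os sum greater than $\sum_{j\ge1}\nu(2^j)$. Both examples appear in Section~\ref{sec:short}.
\end{remark}

We also determine what happens for sets of large integers. Erd\H os, S\'ark\"ozy and Szemer\'edi conjectured that $f(\sS)\le1+o(1)$ for primitive $\sS\subset[x,\infty)$, and this was proved in~\cite{A}. The same bound holds under a far weaker hypothesis.

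\begin{theorem}\label{thm:large}
Let $k\ge1$ and $\log x>4k+2$. Let $\sS$ be a set of integers in $[x,\infty)$ containing no configuration $n,nm_1,\dots,nm_k$ with $m_1,\dots,m_k>1$ pairwise coprime. Then
$$
f(\sS)\le\Big(1-\frac{4k+2}{\log x}\Big)^{-1}.
$$
\end{theorem}

\noindent The cases $k=1$ and $k=2$ are those of primitive and quasi-primitive sets. The limiting constant $1$ is best possible, since the Erd\H os sum of the integers with exactly $j$ prime factors, counted with multiplicity, tends to $1$ as $j\to\infty$; see~\cite{L2}.

Our random divisibility chain is a continuous-time form of the von Mangoldt chain of~\cite{A}, adapted to other semigroups. Its time parameter comes from writing $\nu(n)$ as an integral of multiplicative weights, as in~\cite{BM}. A chain can meet a quasi-primitive set $\sS$ many times. However, for fixed $n\in\sS$, no two of the integers $m>1$ with $nm\in\sS$ are coprime, so the theory of intersecting families limits the chance of a return.

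To reach the exact constant, we charge the elements of $\sS\setminus\sQ$ to the prime powers missing from $\sS$. The difficult elements are products such as $pr$ in which both primes belong to $\sS$, for then the first missing powers are $p^2$ and $r^2$. We divide their cost between $p$ and $r$. A coupling argument then shows that each prime pays, in effect, for only one partner.

Section~\ref{sec:short} contains the short deductions. In Section~\ref{sec:chain} we construct the chain and prove Theorem~\ref{thm:large}. Section~\ref{sec:explicit} makes the resulting bounds explicit, and Section~\ref{sec:proof} proves Theorem~\ref{thm:stable}. The numerical entries are evaluations of formulas given in the text, rounded in the safe direction, and they can be checked with a calculator.

\section{Short deductions}\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:stable}]
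Since $f(\sQ)$ is finite,
$$
f(\sQ(\sP))-f(\sS)=f(\sQ(\sP)\setminus\sS)-f(\sS\setminus\sQ)\ge0.001\,f(\sQ(\sP)\setminus\sS)\ge0.
$$
If the left side vanishes, then $\sQ(\sP)\setminus\sS$ is empty. Theorem~\ref{thm:stable} then shows that $\sS\setminus\sQ$ is empty too.
\end{proof}

\begin{proof}[Proof of the assertions in the remark]
Let $r$ be a large prime. Let $\sS$ consist of all powers of the primes below $r$, together with $p$ and $rp$ for every prime $p>r$. This set is quasi-primitive. By the prime number theorem, $f(\sQ\setminus\sS)\sim\nu(r)$ and
$$
f(\sS\setminus\sQ)=\frac1r\sum_{p>r}\frac1{p\log rp}\sim\frac1r\int_{\log r}^\infty\frac{dt}{t(t+\log r)}=\nu(r)\log2.
$$

For the second assertion, take $2,4,\dots,2^{J-1}$ together with all numbers $2^jp$, where $j\ge J$ and $p$ is an odd prime. This set is also quasi-primitive. If $J$ is large, then for every $j\ge J$ we have
$$
\sum_{p>2}\nu(2^jp)\ge\frac{\nu(2^j)}2\sum_{2<p<2^j}\frac1p>\nu(2^j).\qedhere
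$$
\end{proof}

\section{A random chain, and the proof of Theorem~\ref{thm:large}}\label{sec:chain}

The letters $p$ and $r$ always denote primes. The \emph{components} of $n$ are the prime powers that exactly divide $n$. A set of primes \emph{covers} $m$ if it contains every prime factor of $m$. A set $\sF\subset\N$, which may contain $1$, is \emph{gcd-free} if none of its elements is the greatest common divisor of two others. If $\sS$ is quasi-primitive, then $\{m\colon bm\in\sS\}$ is gcd-free for every $b$.

For a prime power $v=r^j$, let $\sG(v)=\{r^j,r^{j+1},\dots,r^{2j-1}\}$, and put
$$
Z_v(u)=\prod_{g\in\sG(v)}(1-g^{-1-u})^{-1},\qquad z_v=Z_v(0),\qquad\theta_v=1-\frac1{z_v}.
$$
Then $\theta_v=1/v$ when $v$ is prime, and in general
\begin{equation}\label{eq:theta}
\frac1v\le\theta_v<\sum_{i\ge0}\frac1{vr^i}=\frac1{\varphi(v)}.
\end{equation}
In particular $\theta_{rv}\le\theta_v\le\frac12$.

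A \emph{system} is a set $\sV$ of pairwise coprime prime powers. Its \emph{generators} are the elements of the sets $\sG(v)$ with $v\in\sV$. Let $\N[\sV]$ be the set of natural numbers each of whose components is divisible by a member of $\sV$. We write
$$
Z(u)=\prod_{v\in\sV}Z_v(u)=\sum_{m\ge1}\frac{\alpha(m)}{m^{1+u}},\qquad R(u)=\sup_{v\in\sV}\frac{z_v}{Z_v(u)}\qquad(u>0).
$$
Every $m\in\N[\sV]$ is a product of generators, so $\alpha(m)\ge1$ for such $m$.

Form a random set of primes by including the prime dividing $v$ with probability $\theta_v$, independently for each $v\in\sV$. Let $\beta(\sF,\sV)$ be the probability that this set covers some member of $\sF$.

To construct the chain, take for each generator $g$ and each $i\ge1$ an independent Poisson process on $(0,\infty)$ with intensity $g^{-i(1+u)}\log g\,du$, and mark its points with $g^i$. Let $M_u$ be the product of the marks of all points in $[u,\infty)$. We let $u$ decrease from $\infty$ to $0$, so that $M_u$ runs through a divisibility chain starting at $1$. Let $U_1$ be the largest point, or $0$ if there is none.

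\begin{lemma}\label{lem:chain}
For $u>0$ we have $\Pr(U_1\le u)=1/Z(u)$. For $m>1$, the time at which the chain enters $m$ has the (possibly defective) density
$$
\frac{\alpha(m)\log m}{m^{1+u}Z(u)}.
$$
Given entry at time $u$, let $Y(u)$ be the set of primes dividing the subsequent marks. Then $Y(u)$ contains the prime dividing $v$ with probability $1-Z_v(u)/z_v$, independently for each $v\in\sV$.
\end{lemma}

\begin{proof}
The number of points of type $(g,i)$ in $[u,\infty)$ is Poisson with mean $g^{-i(1+u)}/i$. These means sum to $\log Z(u)$, which gives the first assertion. They also give $\E M_u^{-w}=Z(u+w)/Z(u)$ for $w>0$, whence $\Pr(M_u=m)=\alpha(m)m^{-1-u}/Z(u)$. The density of entry into $m$ is therefore
$$
\frac1{m^{1+u}Z(u)}\sum_{g,i\colon g^i\mid m}\alpha(m/g^i)\log g.
$$
The sum equals $\alpha(m)\log m$, as one sees by comparing coefficients in $Z'=Z\cdot(\log Z)'$.

Finally, the points in $(0,u)$ are independent of the others. Those belonging to $v$ have total intensity $\log(z_v/Z_v(u))$.
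\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $\sS$ is finite. Let $\sV$ be the set of all primes, so that $Z(u)=\zeta(1+u)\le1+1/u$. A prime $r$ lies in $Y(u)$ with probability at most $(1-r^{-u})/(r-1)\le u$.

Suppose that the chain enters $n\in\sS$ at a time $u\le1$. We can construct $\lfloor1/u\rfloor$ pairwise disjoint random sets, each distributed as $Y(u)$. At most $k-1$ of them cover an integer $m>1$ with $nm\in\sS$. Hence the chain returns to $\sS$ with probability at most $(k-1)/\lfloor1/u\rfloor\le2ku$. The bound $2ku$ is trivial for $u>1$.

The events that $n$ is the last element of $\sS$ to be visited are disjoint, so
$$
1\ge\sum_{n\in\sS}\int_0^\infty\big(u-(2k+1)u^2\big)\frac{\log n}{n^{1+u}}\,du=\sum_{n\in\sS}\nu(n)\Big(1-\frac{4k+2}{\log n}\Big).\qedhere
$$
\end{proof}

For gcd-free sets we need a sharp bound for the chance of a return. It is supplied by the well-known biased Erd\H os--Ko--Rado theorem (see \cite{FF}). We include the proof by Katona's circle method, following Dinur and Friedgut~\cite{DF}.

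\begin{lemma}\label{lem:ekr}
Let $\sI$ be a finite set of integers greater than $1$, no two of which are coprime. Let $Y$ contain each prime independently, with probability at most $\theta\le\frac12$. Then $Y$ covers a member of $\sI$ with probability at most $\theta$.
\end{lemma}

\begin{proof}
We may assume that all the probabilities equal $\theta$. Place the primes independently and uniformly on $\mathbb R/\mathbb Z$. Call $t$ good if the primes in the arc $[t,t+\theta)$ cover a member of $\sI$. The probability in question is the expected measure of the set of good points.

Any two good arcs meet. Thus if $t_0$ is good, all good points lie in $(t_0-\theta,t_0+\theta)$. Moreover, $t$ and $t+\theta$ are never both good. The good points therefore have measure at most $\theta$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $\sF\subset\N[\sV]$ be finite and gcd-free, let $\beta=\beta(\sF,\sV)$, and let $b\ge2$ be an integer. Let $\Phi$ be a bounded, nonnegative, nondecreasing function on $[0,\infty]$ such that $\Phi(u)\ge(1-b^{-u})Z(u)R(u)$ for $0<u<\infty$. Then
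$$
f(b\cdot\sF)\le\nu(b)\,\Phi(\infty)\,\beta.
$$
If $1\notin\sF$, then also
$$
f(b\cdot\sF)\le\nu(b)\big(\E\Phi(U_1)-\Phi(0)(1-\beta)\big).
$$
\end{proposition}

\begin{proof}
Let $H$ be the event that the chain visits $\sF$. The prime dividing $v$ occurs in some mark with probability $\theta_v$, independently for each $v$, so $\Pr(H)\le\beta$. On $H$, let $U$ be the time of entry into the last element of $\sF$ that is visited, with $U=\infty$ if that element is $1$.

Suppose that the chain enters $m\in\sF$ at time $u$. Lemma~\ref{lem:ekr} applies to $\{m'>1\colon mm'\in\sF\}$, and it shows that this visit is the last with probability at least $1/R(u)$. By Lemma~\ref{lem:chain}, the contribution of an element $m>1$ to $\E[\Phi(U)1_H]$ is at least
$$
\int_0^\infty(1-b^{-u})\frac{\log m}{m^{1+u}}\,du=\frac{\log b}{m\log bm}=\frac{\nu(bm)}{\nu(b)}.
$$
If $1\in\sF$, its contribution is likewise at least $\Phi(\infty)/\sup_vz_v\ge1$. Hence
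$$f(b\cdot\sF)\le\nu(b)\,\E[\Phi(U)1_H],$$
and the first bound follows. If $1\notin\sF$, then $U\le U_1$ on $H$, while $\Phi(U_1)\ge\Phi(0)$ off $H$. This gives the second bound.
\end{proof}

\section{Explicit estimates}\label{sec:explicit}

A \emph{higher power} is a prime power that is not prime. We define an order $\prec$ on $\sQ$ as follows. The primes keep their natural order. A higher power $g$ precedes a prime $r$ exactly when $\varphi(g)<2r-6$. Higher powers lying between the same two consecutive primes are ordered by size. The order begins
$$
2,\,3,\,4,\,5,\,8,\,9,\,7,\,16,\,11,\,27,\,32,\,13,\,25,\,17,\,19,\,64,\,23,\,49,\,29,\,81,\,31,\,128,\,37,\dots,
$$
and the powers of any one prime appear in increasing order. Put $X_v=v$ if $v$ is prime, and $X_v=\varphi(v)/2+3$ if $v$ is a higher power. Then a prime $r$ satisfies $r\preceq v$ exactly when $r\le X_v$.

For $q\in\sQ$, let $\sV_q$ be the system containing, for each prime $r\nmid q$, the first power of $r$ that comes after $q$. For $v\in\sV_q$, let
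$$
\sV_{q,v}=\{w\in\sV_q\colon w\succ v\}.
$$
This system is contained in both $\sV_q$ and $\sV_v$. For example, $\sV_5=\{8,9,7,11,13,\dots\}$ and $\sV_{5,8}=\{9,7,11,13,\dots\}$.

From now on, $\sV$ denotes one of the systems $\sV_q$ or $\sV_{q,v}$. It consists of all primes from some prime $y\ge3$ onward, together with finitely many higher powers. Its \emph{parameters} are
$$
D=\prod_{r<y}\Big(1-\frac1r\Big)\prod_{\substack{v\in\sV\\ v\text{ not prime}}}z_v,\qquad z=\max_{v\in\sV}z_v,\qquad
K=\begin{cases}1.078&\text{if }y=3,\\1.041&\text{if }y=5,\\1.028&\text{if }y=7,\\1.019&\text{if }11\le y\le19,\\1.01&\text{if }y\ge23.\end{cases}
$$
Note that $D=\lim_{u\to0}uZ(u)$. None of the parameters increases on passing from one of these systems to a smaller one. We write $L=e^{-\gamma}/D$, where $\gamma$ is Euler's constant, and $E_1(t)=\int_t^\infty e^{-w}\,dw/w$.

We use the following estimates of Rosser and Schoenfeld~\cite[Theorems 7, 8 and 23]{RS} for $P(x)=e^{-\gamma}\prod_{p\le x}(1-1/p)^{-1}$:
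\begin{equation}\label{eq:RS}
\begin{aligned}
&\log x<P(x)<\log x+2/\sqrt x&&(1<x\le10^8),\\
&\Big(1+\frac1{2\log^2x}\Big)^{-1}<\frac{P(x)}{\log x}<1+\frac1{2\log^2x}&&(x\ge286).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Z}
For all $u>0$ we have $Z(u)\le K\exp E_1(Lu)$.
\end{lemma}

\begin{proof}
For a generator $g$, put $x_g=-\log(1-1/g)$. We divide $[L,\infty)$ into intervals $I_g$ with $\int_{I_g}dt/t=x_g$. A prime $r\ge y$ receives $I_r=[P(r-1),P(r)]$. The remaining generators, in increasing order of size, receive consecutive intervals filling $[L,P(y-1)]$.

Let $t_g=|I_g|/x_g$, which is at most the midpoint of $I_g$. Jensen's inequality gives $\int_{I_g}e^{-tu}\,dt/t\ge x_ge^{-t_gu}$. Since $tue^{-tu}\le1/e$, it follows that
$$
-\log(1-g^{-1-u})-\int_{I_g}e^{-tu}\frac{dt}t\le x_g(g^{-u}-e^{-t_gu})\le\frac{\epsilon_g}e,\qquad\text{where }\epsilon_g=x_g\log^+\frac{t_g}{\log g}.
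$$
It therefore suffices to show that $\sum_g\epsilon_g\le e\log K$.

We claim that $\epsilon_g=0$ if $g$ is not prime. The generator $4$ occurs only with $y=5$ and together with $8$, so $t_4\le\frac{49}{64}P(3)<\log4$. The generator $8$ occurs only with $y\le7$, so $t_8\le\frac{15}{16}P(5)<\log8$. In every other case $P(y-1)<\log g$. For $y\le17$ this follows from $P(5)<\log9$, $P(7)<\log16$ and $P(13)<\log25$. For $y\ge19$, let $r$ be the prime before $y$. Then $g\succ r$, so \eqref{eq:RS} gives
$$P(r)<\log r+2/\sqrt{17}<\log(2r-6)<\log g.$$

For the primes, direct calculation gives
$$
\epsilon_3<0.0939,\quad\epsilon_5<0.0356,\quad\epsilon_7<0.0242,\quad\sum_{11\le r\le19}\epsilon_r<0.0226,\quad\sum_{23\le r\le97}\epsilon_r<0.0130.
$$
If $100<r<10^8$, then $\epsilon_r\le2x_r/(\sqrt r\log r)$, and $\log r\ge t-0.2$ for $t\in I_r$. If $r>10^8$, then $\epsilon_r\le x_r/(2\log^2r)$, and $\log r\ge t/1.002$ for $t\in I_r$. As $P(97)>4.666$, we obtain
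$$
\sum_{r>100}\epsilon_r\le\int_{4.466}^\infty\frac{2e^{-t/2}}{t^2}\,dt+\int_{18}^\infty\frac{1.005}{2t^3}\,dt<0.0125+0.0008.
$$
Summing over $r\ge y$ gives the stated values of $K$.
\end{proof}

Let $h(x)=1.051$ for $x\le0.898$, and $h(x)=\max\{1.123,x\}$ for $x>0.898$.

\begin{lemma}\label{lem:bounds}
Let $D,K,z$ be upper bounds for the parameters of $\sV$, and put $L=e^{-\gamma}/D$. Let $\sF\subset\N[\sV]$ be finite and gcd-free, let $\beta=\beta(\sF,\sV)$, and let $b\ge2$ be an integer.
\begin{itemize}
\item[$(i)$] We have $f(b\cdot\sF)\le Kz\,h(D\log b)\,\nu(b)\,\beta$.
\item[$(ii)$] Suppose that $1\notin\sF$ and $0.95\le(\log b)/L\le1.6$. Let $\lambda\in(0,\infty]$ be such that $R(u)\le z-(z-1)e^{-\lambda u}$ for all $u>0$. Then
$$
f(b\cdot\sF)\le\nu(b)\big(c-(1-\beta)KD\log b\big),
$$
where
$$
c=z\Big(\log\Big(1+\frac{\log b}L\Big)+1.051(K-1)+0.0055\Big)-(z-1)\log\Big(1+\frac{\log b}{L+\lambda}\Big).
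$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $a=(\log b)/L$ and $\Gamma_a(t)=(1-e^{-at})e^{E_1(t)}$. Then $\Gamma_a(0+)=ae^{-\gamma}=D\log b$. Lemma~\ref{lem:Z} gives $(1-b^{-u})Z(u)\le K\Gamma_a(Lu)$.

The derivative $\Gamma_a'(t)$ has the sign of $1-J_a(t)$, where
$$
J_a(t)=\frac{e^{(a-1)t}-e^{-t}}{at}=\int_0^1e^{(aw-1)t}\,dw.
$$
This function is increasing in $a$ and convex in $t$, and $J_a(0)=1$. Since $J_2(t)=(\sinh t)/t\ge1$, the function $\Gamma_a$ is decreasing when $a\ge2$. For $a\le2$ we have $\Gamma_a\le\Gamma_2\le2e^{-\gamma}<1.123$.

Since $J_{1.6}(2)<0.996$, the function $\Gamma_a$ increases on $(0,2]$ when $a\le1.6$. In that case it has a nondecreasing majorant $\widetilde\Gamma$, equal to $\Gamma_a$ on $(0,2]$ and to $e^{E_1(2)}=1.0501\ldots$ beyond. Thus $\Gamma_a\le h(D\log b)$ in all cases, and $(i)$ follows from Proposition~\ref{prop:chain} with $\Phi$ constant.

For $(ii)$, take $\Phi(u)=K\widetilde\Gamma(Lu)\big(z-(z-1)e^{-\lambda u}\big)$, extended to $0$ and $\infty$ by its limits. Then $\Phi(0)\ge KD\log b$. We have $\Pr(U_1\le u)\ge K^{-1}e^{-E_1(Lu)}$, and $\Phi$ is nondecreasing, so
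$$
\E\Phi(U_1)\le\frac1K\int_0^\infty\Phi(u)\,d\big(e^{-E_1(Lu)}\big)+\Big(1-\frac1K\Big)\Phi(\infty).
$$
The last term is at most $1.051(K-1)z$. With $\Gamma_a$ in place of $\widetilde\Gamma$, the first term is the Frullani integral
$$
\int_0^\infty(1-b^{-u})\big(z-(z-1)e^{-\lambda u}\big)\frac{e^{-Lu}}u\,du=z\log(1+a)-(z-1)\log\Big(1+\frac{\log b}{L+\lambda}\Big).
$$
Restoring $\widetilde\Gamma$ adds at most $z\big(e^{E_1(2)}-1-E_1(2)+E_1(2+2a)\big)$. This is less than $0.0055z$, because $E_1(2)=0.048900\ldots$ and $E_1(3.9)<0.00427$. Now apply Proposition~\ref{prop:chain}.
\end{proof}

Table~\ref{tab:one} gives upper bounds for the parameters of $\sV_q$, a permissible $\lambda$, and an upper bound for the resulting $c$ when $b=q$. In every row $0.95\le(\log q)/L\le1.6$; the entry $D$ for $q=2$ has been enlarged to arrange this. We justify the last two rows and the finite values of $\lambda$. The other entries come directly from the definitions.

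\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccc}
$q$&$D$&$z$&$K$&$\lambda$&$c$\\\hline
2&0.770&1.500&1.078&1.10&0.973\\
3&0.508&1.524&1.041&1.58&0.947\\
4&0.390&1.250&1.041&1.66&0.812\\
5&0.393&1.259&1.028&2.44&0.904\\
8&0.328&1.169&1.028&2.46&0.903\\
9&0.316&1.167&1.028&2.49&0.911\\
7&0.286&1.128&1.019&$\infty$&0.806\\
16&0.260&1.100&1.019&$\infty$&0.937\\
11&0.251&1.084&1.019&$\infty$&0.818\\
27&0.240&1.084&1.019&$\infty$&0.981\\
32&0.230&1.084&1.019&$\infty$&0.986\\
13&0.219&1.063&1.019&$\infty$&0.765\\
25&0.210&1.063&1.019&$\infty$&0.868\\
17&0.200&1.056&1.019&$\infty$&0.764\\
19&0.190&1.046&1.010&$\infty$&0.740\\
64&0.185&1.046&1.010&$\infty$&0.920\\
23&0.179&1.036&1.010&$\infty$&0.735\\
primes $q\ge29$&$0.611/\log q$&1.036&1.010&$\infty$&0.780\\
higher powers $q\succeq49$&$0.837/\log q$&1.036&1.010&$\infty$&0.963
\end{tabular}
\caption{Bounds for the systems $\sV_q$.}\label{tab:one}
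\end{table}

Suppose that $q\succeq49$. Then $z\le29/28$ by \eqref{eq:theta}, and every generator that is not prime is at least $81$. The reciprocals of all higher powers sum to $\sum_p1/(p(p-1))=0.77315\ldots$, and those of the higher powers $g\ge81$ sum to less than $0.0803$. Hence \eqref{eq:RS} gives
$$
D\le\frac{1.002\,e^{-\gamma}}{\log X_q}\exp\Big(\frac{81}{80}\cdot0.0803\Big)<\frac{0.611}{\log X_q}.
$$
If $q$ is a higher power, then $X_q\ge q^{0.73}$. This is immediate for $q=49$ and $q=81$, and for $q\ge121$ we have $X_q\ge q/4+3\ge q^{0.73}$. The last two rows follow.

As for $\lambda$, a telescoping sum gives
$$
\frac{z_v}{Z_v(u)}-1=\prod_{g\in\sG(v)}\Big(1+\frac{1-g^{-u}}{g-1}\Big)-1\le\sum_{g\in\sG(v)}\omega_g(1-g^{-u}),\qquad\omega_g=\frac1{g-1}\prod_{\substack{g'\in\sG(v)\\g'>g}}\frac{g'}{g'-1}.
$$
Here $\sum\omega_g=z_v-1\le z-1$. By concavity, $\lambda$ is permissible if $(z-1)\lambda\ge\rho_v$ for all $v\in\sV_q$, where $\rho_v=\sum\omega_g\log g$. We find that $\rho_3<0.55$, $\rho_4<0.826$ and $\rho_8<0.63$. Also $\rho_v<0.415$ when $v$ is $9$, $16$, $25$ or a prime at least $5$. This covers the first six rows.

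We now define
$$
\tau_4=0.812,\qquad\tau_8=0.903,\qquad\tau_{16}=0.937,\qquad\tau_r=0.9\ \text{ for primes }r\ge7,
$$
and $\tau_q=0.999$ for every other prime power $q$.

\begin{proposition}\label{prop:missing}
Let $q\in\sQ$, and let $\sF\subset\N[\sV_q]\setminus\{1\}$ be finite and gcd-free. Then $f(q\cdot\sF)\le\tau_q\nu(q)$. If $q$ is a higher power and $\beta=\beta(\sF,\sV_q)$, then
$$
f(q\cdot\sF)\le\tau_q\nu(q)\big(1-(1-\beta)^2\big).
$$
\end{proposition}

\begin{proof}
Table~\ref{tab:one} shows that $c\le\tau_q$, which gives the first bound.

Let $q$ be a higher power, and put $d=KD\log q$, using the entries of the table. We have $\tau_q+d\ge1.051Kz$. Indeed, for $q=4$ the two sides are $1.374\ldots$ and $1.367\ldots$. For other higher powers, the left side exceeds $1.43$ and the right side is less than $1.27$.

Put $w=1-\beta$. If $\tau_qw\le d$, then $c-dw\le\tau_q(1-w^2)$, and we use Lemma~\ref{lem:bounds}$(ii)$. Otherwise
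$$1.051Kz\beta\le(\tau_q+d)\beta\le\tau_q(1+w)\beta=\tau_q(1-w^2),$$
and we use Lemma~\ref{lem:bounds}$(i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:proof}

We first define costs, transfers and budgets, none of which depends on the set $\sS$. Lemma~\ref{lem:capacity} compares them, and the theorem will follow by a coupling argument.

For $q\in\sQ$ and $v\in\sV_q$, define the \emph{cost}
\begin{equation}\label{eq:W}
W(q,v)=Kz\sum_{\substack{w\in\sQ\\v\mid w}}h(D\log qw)\,\nu(qw),
\end{equation}
where $D,K,z$ are the parameters of $\sV_{q,v}$. Since $\sum1/w=1/\varphi(v)$, we have
\begin{equation}\label{eq:crude}
W(q,v)\le\frac{Kz}{q\varphi(v)}\max\Big\{D,\frac{1.123}{\log qv}\Big\}.
\end{equation}
In \eqref{eq:crude} we may take $D,K,z$ from either row $q$ or row $v$ of Table~\ref{tab:one}.

In the row of a prime $r$, the quantity $Kz\max\{1.123,2D\log r\}$ is at most $1.33$ if $r=11$, and at most $1.33(1-1/r)$ if $r\ge13$. Consequently, for primes $p\ge11$,
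\begin{align}
W(p,r)&\le1.33\,\nu(pr)&&\text{for primes }r>p,\label{eq:pr}\\
W(p,v)&\le1.33\,\frac p{\varphi(v)}\,\nu(p^2)&&\text{for higher powers }v\in\sV_p.\label{eq:pv}
\end{align}
For \eqref{eq:pv} we used the fact that $v>2p-6>p$.

The \emph{transfer} $s(q,v)$ is the part of the cost that $q$ passes on to $v$. We set
$$
s(3,4)=0.032,\qquad s(5,8)=0.0053,\qquad s(5,7)=0.0026,\qquad s(7,16)=0.0003,
$$
$$
s(p,r)=\max\{0,\,W(p,r)-0.665\,\nu(p^2)\}\qquad\text{for primes }11\le p<r,
$$
and $s(q,v)=0$ for all other pairs of prime powers. A prime $p$ with $s(p,v)>0$ is called a \emph{partner} of $v$. In that case $v\in\sV_p$.

No transfer exceeds the term $w=v$ of \eqref{eq:W}. In the four special cases this holds because $s(q,v)<\nu(qv)$. For $s(p,r)$ it holds because the other terms total at most $1.33\,\nu(pr)/r<0.665\,\nu(p^2)$.

Let $p\ge11$ be a partner of $r$. Then $r<2p$ by \eqref{eq:pr}. Also $\nu(pr)^2\le\nu(p^2)\nu(r^2)$, so
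\begin{equation}\label{eq:s}
s(p,r)\le(1.33x-0.665x^2)\,\nu(r^2)\le0.665\,\nu(r^2),\qquad\text{where }x=\sqrt{\frac{\nu(p^2)}{\nu(r^2)}}\ge\frac rp.
\end{equation}
A prime $r\ge13$ thus has fewer than $r/4$ partners, and it receives less than $0.084\,\nu(r)$ in all. The transfers to $q=4,8,7,16$ are less than $0.178$, $0.089$, $0.036$, $0.014$ times $\nu(q)$, respectively. Therefore
\begin{equation}\label{eq:total}
\tau_q\nu(q)+\sum_ps(p,q)\le0.999\,\nu(q)\qquad\text{for every }q\in\sQ.
\end{equation}

Now let $q$ be a power of $p$, and define its \emph{budget} to be
$$
B_q=\sum_{i\ge1}\tau_{qp^i}\,\nu(qp^i).
$$
Let $v\in\sV_q$ be a power of $r$. A \emph{rival} of $v$ (relative to $q$) is a prime $r'\ne r$ that is a partner of $q$ or divides a member of $\sV_q$ preceding $v$. Let $N(q,v)$ be the number of rivals, and let $v^*$ be the power of $r$ in $\sV_{pq}$. Put
$$
\ell(q,v)=W(q,v)-s(q,v)+s(r,q),\qquad C(q,v)=z_{v^*}^{-2}-N(q,v)\,\theta_v.
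$$

\begin{lemma}\label{lem:capacity}
For all $q\in\sQ$ and $v\in\sV_q$, we have $\ell(q,v)\le C(q,v)B_q$.
\end{lemma}

\begin{proof}
The primes $p$ and $r$ and all the rivals are distinct and at most $X_v$. Thus $N(q,v)\le\pi(X_v)-2$. Also $z_{v^*}^{-2}\ge1-2\theta_{v^*}\ge1-2\theta_v$, and so
\begin{equation}\label{eq:C}
C(q,v)\ge1-\pi(X_v)\,\theta_v.
\end{equation}
Counting integers coprime to $6$ gives $\pi(X)\le(X+5)/3$. Together with \eqref{eq:theta}, this shows that
\begin{equation}\label{eq:half}
C(q,v)\ge\tfrac12\qquad\text{whenever }v\succeq16.
\end{equation}

Table~\ref{tab:two} disposes of twenty-four pairs. It uses the following lower bounds for the budgets.
$$
\begin{array}{c|ccccc}
q&2&3&4&5&8\\\hline
B_q&0.2374&0.06559&0.0910&0.01436&0.0367\\[6pt]
q&9&7&11&13&19\\\hline
B_q&0.0150&0.00579&0.00183&0.00115&0.00046
\end{array}
$$
In the unstarred rows, $W(q,v)$ is bounded by \eqref{eq:crude} with row $v$ of Table~\ref{tab:one}. In the starred rows we use \eqref{eq:W} itself:
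\begin{align*}
W(2,3)&=1.041\cdot\tfrac54\big(1.051\,\nu(6)+1.123\,\nu(18)+\tfrac1{108}\big)<0.1674,\\
W(3,4)&=1.041\cdot\tfrac54\big(1.051\,\nu(12)+1.123\,\nu(24)+\tfrac1{72}\big)<0.0831,\\
W(5,8)&=1.028\cdot\big(\tfrac{243}{208}\big)^2\cdot\tfrac4{15}\cdot\tfrac1{20}<0.01871,\\
W(5,9)&=1.028\cdot\tfrac76\big(1.123\,\nu(45)+\tfrac4{15}\cdot\tfrac1{90}\big)<0.01142.
\end{align*}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccll||l|ccll}
$(q,v)$&$N\le$&$v^*$&$\ell\le$&$CB_q\ge$&$(q,v)$&$N\le$&$v^*$&$\ell\le$&$CB_q\ge$\\\hline
$(2,3)^\star$&0&9&0.1674&0.1739&$(8,9)$&1&27&0.0079&0.0276\\
$(2,5)$&1&5&0.0790&0.1044&$(8,7)$&2&49&0.0069&0.0245\\
$(2,7)$&2&7&0.0408&0.1065&$(9,7)$&0&49&0.0061&0.0143\\
$(3,4)^\star$&0&16&0.0511&0.0516&$(7,16)$&1&128&0.00491&0.00495\\
$(3,5)$&1&25&0.0448&0.0463&$(7,11)$&2&121&0.00408&0.00463\\
$(3,7)$&2&7&0.0236&0.0294&$(7,13)$&4&169&0.00322&0.00393\\
$(4,5)$&1&25&0.0318&0.0643&$(7,25)$&4&125&0.00429&0.00457\\
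$(4,9)$&1&9&0.0478&0.0535&$(11,27)$&0&243&0.00134&0.00180\\
$(4,7)$&2&7&0.0162&0.0408&$(11,32)$&1&256&0.00145&0.00169\\
$(5,8)^\star$&0&64&0.01341&0.01349&$(11,25)$&3&125&0.00104&0.00153\\
$(5,9)^\star$&1&81&0.01142&0.01177&$(13,25)$&1&625&0.00088&0.00109\\
$(5,7)$&2&49&0.00951&0.00959&$(19,64)$&3&1024&0.00033&0.00041
\end{tabular}
\caption{The small cases of Lemma~\ref{lem:capacity}.}\label{tab:two}
\end{table}

We divide the pairs not in the table into four cases.

\smallskip\noindent\emph{Case 1: $q\preceq7$.} Here $v\succeq16$, so \eqref{eq:crude} gives
$$
W(q,v)\le\frac{1.121}{q\varphi(v)}\max\Big\{0.26,\frac{1.123}{\log11q}\Big\}.
$$
We have $\varphi(v)\ge8$ if $q=9$, $\varphi(v)\ge16$ if $q=7$, and $\varphi(v)\ge10$ otherwise. For $q=2,3,4,5,8,9,7$, the right side is therefore less than
$$0.021,\quad0.013,\quad0.009,\quad0.0063,\quad0.0037,\quad0.0041,\quad0.0027,$$
respectively. The only incoming transfer still to be counted is $s(5,8)$, for $(q,v)=(8,25)$. In each case $\ell(q,v)\le\frac12B_q$, which suffices by \eqref{eq:half}.

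\smallskip\noindent\emph{Case 2: $q\succeq16$ is a higher power of $p$.} We claim that $\varphi(v)\ge3p$. For $p\le7$ this holds because every prime power after $16$, $25$ or $49$ has totient at least $10$, $16$ or $28$, respectively. Let $p\ge11$, so that $X_q>5p$. A prime $v$ then exceeds $5p$. A higher power $v$ comes after some prime between $2p$ and $4p$, so $\varphi(v)\ge4p-6$. This proves the claim.

Row $q$ of Table~\ref{tab:one} gives $Kz\le1.121$ and $D\log pq\le\frac32\cdot0.837$. Hence
$$
W(q,v)\le1.41\,\frac p{\varphi(v)}\,\nu(pq)\le0.47\,\nu(pq).
$$
The only incoming transfer is for $(q,v)=(16,49)$, and there $W(16,49)+s(7,16)<0.11\,\nu(32)$. Since $B_q\ge0.999\,\nu(pq)$, we again have $\ell(q,v)\le\frac12B_q$.

\smallskip\noindent\emph{Case 3: $q\ge11$ and $v=r$ are both prime.} Here $B_q\ge0.999\,\nu(q^2)$ and $\ell(q,r)\le0.665\,\nu(q^2)$. If $r\prec q^2$, then $v^*$ is a higher power of $r$. Since $N(q,r)\le(r-1)/3$, we get
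$$
C(q,r)\ge1-\frac2{r(r-1)}-\frac{r-1}{3r}\ge\frac23,
$$
which suffices. If $r\succ q^2$, then $r>5q$, and \eqref{eq:pr} gives $\ell(q,r)\le\frac12B_q$.

\smallskip\noindent\emph{Case 4: $q\ge11$ is prime and $v$ is a higher power of $r$.} Suppose first that $r$ is not a partner of $q$. By \eqref{eq:theta}, \eqref{eq:pv} and \eqref{eq:C}, it is enough that
$$
1.332\,q+\pi(X_v)\le\varphi(v)=2X_v-6.
$$
Since $q\le X_v$, this holds whenever $X_v\ge23$. The only other pairs not in the table are $(13,64)$ and $(17,64)$, and it holds for these as well.

Suppose finally that $r$ is a partner of $q$. Then $r\ge11$, so $\varphi(v)\ge10r\ge110$. Let $x=\sqrt{\nu(r^2)/\nu(q^2)}\ge q/r$. By \eqref{eq:pv} and \eqref{eq:s},
$$
\ell(q,v)\le(0.133x+1.33x-0.665x^2)\,\nu(q^2)<0.805\,\nu(q^2).
$$
On the other hand, \eqref{eq:C} gives $C(q,v)\ge\frac56-\frac8{3\varphi(v)}>0.809$. Thus $C(q,v)B_q>0.808\,\nu(q^2)$.
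\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $\sS\setminus\sQ$ is finite. Call the elements of $\sQ(\sP)\setminus\sS$ \emph{missing}. Call $q\in\sS\cap\sQ$ a \emph{top} if no larger power of the same prime lies in $\sS$.

Every component $q$ of an element $n\in\sS\setminus\sQ$ is either missing or a top. Otherwise $\sS$ would contain $q$ and a larger power $q'$ of the same prime, and then $\gcd(n,q')=q$.

For $q\in\sQ$, let $\sS_q$ be the set of $n\in\sS\setminus\sQ$ whose first component in the order $\prec$ is $q$. Then $\sS_q=q\cdot\sF_q$, where $\sF_q\subset\N[\sV_q]\setminus\{1\}$ is gcd-free. When $q$ is missing, Proposition~\ref{prop:missing} will bound $f(\sS_q)$.

\smallskip\noindent\emph{The charges.} Let $q$ be a top. Given $n\in\sS_q$, let $v$ be the first member of $\sV_q$ dividing $n$. Then $n=qwm$, where $w$ is the component of $n$ divisible by $v$, and $m\in\N[\sV_{q,v}]$. For each $v$, let $\sF_{q,v}$ be the set of all $m$ that arise in this way, and let $\sF'_{q,v}$ be the set of those that arise with $w=v$. Put
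$$
\beta_{q,v}=\beta(\sF_{q,v},\sV_{q,v}),\qquad\beta'_{q,v}=\beta(\sF'_{q,v},\sV_{q,v})\le\beta_{q,v}.
$$
Unless $q$ is a top and $v\in\sV_q$, we take these sets to be empty and these numbers to be zero.

For fixed $w$, the corresponding integers $m$ form a gcd-free set, to which Lemma~\ref{lem:bounds}$(i)$ applies with $b=qw$. Since $s(q,v)$ is at most the term $w=v$ of \eqref{eq:W}, we obtain
$$
f(\sS_q)\le\sum_{v\in\sV_q}\big(W(q,v)-s(q,v)\big)\beta_{q,v}+\sum_{v\in\sV_q}s(q,v)\beta'_{q,v}.
$$
We charge the first sum to $q$, and each term of the second sum to its $v$. Such a term vanishes unless $v$ is a component of an element of $\sS\setminus\sQ$, so only tops and missing prime powers are charged. A missing $Q$ is charged at most $\sum_ps(p,Q)$. The total charge on a top $q$ is
$$
T_q=\sum_{v\in\sV_q}\big(W(q,v)-s(q,v)\big)\beta_{q,v}+\sum_rs(r,q)\beta'_{r,q}.
$$

\smallskip\noindent\emph{The coupling.} Fix a top $q$, a power of $p$. We claim that
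\begin{equation}\label{eq:top}
T_q+\sum_{i\ge1}f(\sS_{qp^i})\le B_q.
\end{equation}
Let $\sF_0=\bigcup_{i\ge1}\sF_{qp^i}$ and $\beta_0=\beta(\sF_0,\sV_{pq})$. Since $\theta_{rv}\le\theta_v$ for $r\mid v$, we have $\beta(\sF_{qp^i},\sV_{qp^i})\le\beta_0$ for all $i\ge1$. Proposition~\ref{prop:missing} therefore gives
\begin{equation}\label{eq:above}
\sum_{i\ge1}f(\sS_{qp^i})\le B_q\big(1-(1-\beta_0)^2\big).
\end{equation}

We now give each prime $r\ne p$ at most one label, independently of the other primes. If $v$ is the power of $r$ in $\sV_q$, then $r$ receives
\begin{itemize}
\item the label $0$ with probability $1-z_{v^*}^{-2}=1-(1-\theta_{v^*})^2$;
\item the label $r'$ with probability $\theta_v$, for each rival $r'$ of $v$;
\item the label $r$ with probability $\ell(q,v)/B_q$.
\end{itemize}
Lemma~\ref{lem:capacity} says exactly that these probabilities have sum at most $1$.

Let $A_0$ be the event that the primes labelled $0$ cover a member of $\sF_0$. These primes are distributed as the union of two independent copies of the random set defining $\beta_0$. Hence
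$$\Pr(A_0)\ge1-(1-\beta_0)^2.$$

For $r$ and $v$ as above, let $A_r$ be the event that $r$ has the label $r$ and that the other primes labelled $r$ cover a member of $\sF_{q,v}$ or, if $r$ is a partner of $q$, a member of $\sF'_{r,q}$. The prime $r$ is a rival of every member of $\sV_{q,v}$. If it is a partner of $q$, then it is also a rival of every member of $\sV_{r,q}\subset\sV_q\setminus\{v\}$. It follows from independence and the definition of $\ell(q,v)$ that
$$
B_q\Pr(A_r)\ge\big(W(q,v)-s(q,v)\big)\beta_{q,v}+s(r,q)\beta'_{r,q}.
$$
Thus $T_q\le B_q\sum_r\Pr(A_r)$.

If $A_r$ occurs, then $\sS$ contains a proper multiple $n$ of $q$ such that every prime factor of $n/q$ has the label $r$. If $A_0$ occurs, then $\sS$ contains a proper multiple $n$ of $q$ such that every prime factor of $n/q$ either equals $p$ or has the label $0$. If two of these events occurred together, then $q\in\sS$ would be the greatest common divisor of two other elements of $\sS$. The events are therefore disjoint, and
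$$
T_q\le B_q\big(1-\Pr(A_0)\big)\le B_q(1-\beta_0)^2.
$$
Adding this to \eqref{eq:above} proves \eqref{eq:top}.

\smallskip\noindent\emph{Summation.} Each prime has at most one top, and all of its larger powers are missing. We apply \eqref{eq:top} to every top. To every missing $Q$ that is not a multiple of a top, we apply the bound $f(\sS_Q)\le\tau_Q\nu(Q)$ of Proposition~\ref{prop:missing}. Adding the charges on the missing prime powers and using \eqref{eq:total}, we conclude that
$$
f(\sS\setminus\sQ)\le\sum_{Q\text{ missing}}\Big(\tau_Q\nu(Q)+\sum_ps(p,Q)\Big)\le0.999\,f(\sQ(\sP)\setminus\sS).\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B.~Alexeev, K.~Barreto, Y.~Li, J.~D. Lichtman, L.~Price, J.~I. Shah, Q.~Tang and T.~Tao, Primitive sets and von Mangoldt chains: Erd\H os Problem \#1196 and beyond, preprint (2026), arXiv:2605.00301.

\bibitem{BM} W.~D. Banks and G.~Martin, Optimal primitive sets with restricted primes, \emph{Integers} \textbf{13} (2013), \#A69.

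\bibitem{C} D.~A. Clark, An upper bound of $\sum1/(a_i\log a_i)$ for quasi-primitive sequences, \emph{Comput. Math. Appl.} \textbf{35} (1998), 105--109.

\bibitem{DF} I.~Dinur and E.~Friedgut, Proof of an intersection theorem via graph homomorphisms, \emph{Electron. J. Combin.} \textbf{13} (2006), \#N6.

\bibitem{E} P.~Erd\H os, Note on sequences of integers no one of which is divisible by any other, \emph{J. London Math. Soc.} \textbf{10} (1935), 126--128.

\bibitem{EZ} P.~Erd\H os and Z.~Zhang, Upper bound of $\sum1/(a_i\log a_i)$ for quasi-primitive sequences, \emph{Comput. Math. Appl.} \textbf{26} (1993), no.~3, 1--5.

\bibitem{F} S.~R. Finch, \emph{Mathematical Constants}, Cambridge University Press, 2003.

\bibitem{FF} P.~C. Fishburn, P.~Frankl, D.~Freed, J.~C. Lagarias and A.~M. Odlyzko, Probabilities for intersecting systems and random subsets of finite sets, \emph{SIAM J. Algebraic Discrete Methods} \textbf{7} (1986), 73--79.

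\bibitem{L2} J.~D. Lichtman, Almost primes and the Banks--Martin conjecture, \emph{J. Number Theory} \textbf{211} (2020), 513--529.

\bibitem{L} J.~D. Lichtman, A proof of the Erd\H os primitive set conjecture, \emph{Forum Math. Pi} \textbf{11} (2023), e18.

\bibitem{RS} J.~B. Rosser and L.~Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} \textbf{6} (1962), 64--94.

\end{thebibliography}

\end{document}
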